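# A proof without iteration of the Braun–Rigoni heat kernel bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Rigoni bound the heat kernel of a Lipschitz Riemannian manifold by $C\min\{t,R(x)^2\}^{-d/2}$, where $R$ is a truncated Euclidean radius. Their proof uses two infinite iterations. We give a short proof that uses one test function and one differential inequality.

We also correct the statement. For measurable metrics, the additional assertion that $R$ can always be chosen positive is false. Our proof gives that assertion on exactly the manifolds where it holds, with the best constant up to a dimensional factor. It gives a bound decoupled in space and time on every Lipschitz Riemannian manifold.

## 1. Introduction

### Setting

We follow [BR]; all numbering and comments refer to its arXiv version. An *LR manifold* $(M,g)$ is a connected $d$-dimensional Lipschitz manifold, possibly incomplete and possibly with boundary, with a Borel Riemannian metric. In each chart of its atlas,
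$$
b^{-1}I\le g\le bI\quad\text{a.e.},\tag{1}
$$
where $b\ge1$ may depend on the chart.

Write $\mu$ for the volume measure and $B_r(x)$ for open balls in the path distance. Let $P_t=e^{t\Delta/2}$ be the semigroup of the form $\frac12\int|\nabla f|^2d\mu$ on $W^{1,2}(M)$, and let $p$ be its continuous kernel.

The *Euclidean radius* $r_E(x,b)$ is the supremum of those $r$ for which $B_r(x)$ is relatively compact and carries a Lipschitz chart satisfying (1). Charts map onto open subsets of $\mathbb R^d$ or of $\mathbb R^{d-1}\times[0,\infty)$. We use the conventions $\sup\emptyset=0$ and $0^{-d/2}=\infty$.

### Previous results

The main theorem of [BR] is the estimate
$$
p(t,x,y)\le C\min\{t,R(x)^2\}^{-d/2}\qquad(t>0,\ x,y\in M).\tag{2}
$$
It is stated in two forms.

- **Detailed form** [BR, Theorem 3.13]. For $b>1$, $\varepsilon_1>0$ and $\varepsilon_2>1$, estimate (2) holds with $C=C(b,d)$ and $R=\min\{r_E(\cdot,b),\varepsilon_1\}/\varepsilon_2$.
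- **Summary form** [BR, Theorem 1.1]. Estimate (2) holds with $C=C(d)$ and some bounded Lipschitz function $R>0$.

Güneysu [Gü] had proved the theorem for smooth manifolds without boundary. The simplest proof I know in the literature is the one shared by [Gü] and [BR]. It has three stages:

1. A Faber–Krahn inequality is transferred from charts.
2. Grigor'yan's $L^2$ mean value inequality [Gr, Theorem 15.1] is applied. Its proof is an iteration over shrinking cylinders.
3. A second iteration, due to Li and Wang [LW], lowers the exponent from $2$ to $1$.

The recent account of the Euclidean parabolic estimate in [BM] also uses two iterations. Grigor'yan and Kajino [GK] give a probabilistic route to bounds uniform in $y$. It takes a Dirichlet heat kernel bound and an exit time estimate as inputs, and again uses two iterations.

### Results

Throughout, put
$$
n=d+2,\qquad q=2+\frac4d=\frac{2n}{d},\qquad c_d=2^{n-1}n^n(n+1)^{n+1}.
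$$
Call a relatively compact ball $B$ an *$S$-ball* if Moser's inequality
$$
\int|f|^q\,d\mu\le S\int|\nabla f|^2\,d\mu\,\Big(\int f^2\,d\mu\Big)^{2/d}\tag{3}
$$
holds for every bounded $f\in W^{1,2}(M)$ with compact support in $B$. The support may meet $\partial M$. Let $r_S(x)$ be the supremum of the radii of the $S$-balls centred at $x$.

**Theorem 1.** *On every LR manifold, for all $S,t>0$ and $x,y\in M$,*
$$
p(t,x,y)\le c_d\,S^{d/2}\min\{t,r_S(x)^2\}^{-d/2}.
$$
*Moreover, $r_S\ge r_E(\cdot,b)$ when $S=16b^{d+2}$.*

This contains the detailed form in full, with $C=4^dc_d\,b^{d(d+2)/2}$ and with no need for $\varepsilon_1$ or $\varepsilon_2$.

**Corollary 2.**

(a) *If $r_S>0$ everywhere, then (2) holds with $C=c_dS^{d/2}$ and the positive, bounded, $1$-Lipschitz function $R=\min\{r_S,1\}$. In particular, (2) holds with such an $R$:*

- *with $C=C(d)$, if $d=1$ or if $M$ is covered by charts in which $g$ has continuous coefficients;*
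- *with $C=C(b,d)$, if $M$ is covered by charts satisfying (1) with a common $b$, as happens when $M$ is compact.*

(b) *On every LR manifold there is a $1$-Lipschitz function $R\colon M\to(0,1]$ such that*
$$
p(t,x,y)\le c_d\,R(x)^{-d}\min\{t,1\}^{-d/2}\qquad(t>0,\ x,y\in M).
$$

The hypothesis in (a) is necessary, and the summary form is false for general LR manifolds.

**Proposition 3.**

(a) *If (2) holds with a constant $C$ and a continuous $R>0$, then $r_S>0$ everywhere for $S=q2^q(2C)^{2/d}$.*

(b) *For each $d\ge2$ there is an LR metric on $\mathbb R^d$ for which (2) fails for every constant $C$ and every continuous $R>0$.*

Thus, whenever (2) holds with a positive continuous $R$, Corollary 2(a) proves it, losing only a dimensional factor in $C$. Corollary 2(b) gives the heat kernel control pair $(R^{-d},t^{-d/2})$ on every LR manifold. So [BR, Corollary 3.15], which is what the Kato class applications use, remains true.

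### What is new, and what is borrowed

The simplification is Lemma 5, which replaces both iterations. Let $u$ solve the heat equation in a cylinder, and let $\rho$ be the parabolic distance to its bottom and side. We truncate $\rho^{n}u$, rather than $u$, and measure level sets with $\nu=\rho^{-n}d\mu\,ds$. The truncations vanish near the bottom and side automatically, so the cylinder never has to shrink. The same measure $\nu$ appears in the energy estimate and in (3), and the $\nu$-integral of $\rho^nu$ is the $L^1$ norm of $u$.

The ingredients are classical. Energy estimates for truncations are due to De Giorgi [DG], and (3) is the inequality used by Moser [Mo]. Weighting by a power of the boundary distance is a standard device in interior estimates. The differential inequality in the truncation level comes from global elliptic estimates; see [HS] and [LU, Chapter 2]. Tilli [T] also replaced iteration by a differential inequality, in elliptic regularity theory. I have not seen the weighted parabolic argument below, or the correction in Proposition 3(b), in the literature.

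### Standard facts used

**(F1)** The path distance induces the topology of $M$, and $|\nabla\operatorname{dist}(x,\cdot)|\le1$ a.e. See [No] and [St].

**(F2)** The operators $P_s$ preserve positivity and are contractions on $L^1$ and $L^\infty$. For $u_0\in L^2$, the function $u(s)=P_su_0$ lies in $C^1((0,\infty);L^2)$, takes values in $W^{1,2}(M)$, and satisfies
$$
2\int\psi\,\partial_su\,d\mu=-\int\langle\nabla\psi,\nabla u\rangle\,d\mu\qquad(\psi\in W^{1,2}(M)).
$$
These are general properties of the semigroup of a Dirichlet form.

**(F3)** For compactly supported $h\in W^{1,1}(\mathbb R^d)$, the Gagliardo–Nirenberg inequality $\|h\|_{d/(d-1)}\le\frac12\|\nabla h\|_1$ holds [Ni]. The exponent is $\infty$ if $d=1$. By even reflection, the inequality holds with constant $1$ on the closed half-space, with no boundary condition.

No prior heat kernel estimate is used. Continuity of $p$ serves only to pass from "almost everywhere" to "everywhere".

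## 2. Proof of Theorem 1

**Lemma 4.** *A relatively compact ball carrying a chart that satisfies (1) is an $S$-ball with $S=16b^{d+2}$.*

*Proof.* First work in Euclidean space or half-space. Put $h=|f|^{2+2/d}$, so that $|\nabla h|\le4|f|^{q/2}|\nabla f|$. By Hölder's inequality and (F3),
$$
\int|f|^q=\int h\,|f|^{2/d}\le\|h\|_{d/(d-1)}\|f\|_2^{2/d}
\le4\Big(\int|f|^q\Big)^{1/2}\|\nabla f\|_2\,\|f\|_2^{2/d}.
$$
This gives (3) with $S=16$.

In the chart, the density of $\mu$ lies between $b^{-d/2}$ and $b^{d/2}$, and $|\nabla f|_{\rm Eucl}^2\le b|\nabla f|_g^2$. The three factors in (3) therefore cost $b^{d/2}$, $b^{1+d/2}$ and $b$. ∎

**Lemma 5.** *Let $B=B_r(x)$ be an $S$-ball, let $Q=(0,T)\times B$, and put*
$$
\rho(s,z)=\min\{\sqrt s,\ r-\operatorname{dist}(x,z)\}.
$$
*If $u(s)=P_su_0$ with $0\le u_0\in L^1\cap L^\infty$, then*
$$
\operatorname*{ess\,sup}_Q\ \rho^{n}u\le c_d\,S^{d/2}\iint_Qu\,d\mu\,ds .
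$$

*Proof.* On $Q$, put
$$
v=\rho^nu,\qquad K=\operatorname*{ess\,sup}_Qv,\qquad d\nu=\rho^{-n}d\mu\,ds.
$$
Since $u\le\|u_0\|_\infty$, we have $K<\infty$, and we may assume $K>0$. For $0\le k\le K$ define
$$
a(k)=\nu\{v>k\},\qquad m(k)=\int_Q(v-k)_+\,d\nu=\int_k^Ka(l)\,dl .
$$
Then $m(0)=\iint_Qu<\infty$. We must bound $K$ in terms of $m(0)$.

*Step 1: the energy estimate.* Fix $0<k<K$ and set
$$
\eta=\rho^{n/2+1},\qquad f=\rho^{-d/2}(v-k)_+=(\eta u-k\rho^{-d/2})_+ .
$$
The function $f$ vanishes wherever $\rho^n\|u_0\|_\infty\le k$. In particular it vanishes for small $s$ and outside a compact subset of $B$, and it is a Lipschitz function of the bounded pair $(\rho,u)$. Hence $f(s)$ and $(\eta f)(s)$, extended by zero, are bounded elements of $W^{1,2}(M)$, and $s\mapsto f(s)$ is Lipschitz into $L^2$.

The derivatives of $f$ and $\eta f$ vanish a.e. on $\{v\le k\}$. On $\{v>k\}$, with $D$ denoting either $\nabla$ or $\partial_s$, the chain rule gives
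$$
Df=\eta\,Du+\beta\,D\rho,\qquad D(\eta f)=\eta\,(Df+\alpha\,D\rho),
$$
where
$$
\alpha=\rho^{-n/2}\big(\tfrac n2+1\big)(v-k),\qquad
\beta=\rho^{-n/2}\Big[\big(\tfrac n2+1\big)v+\big(\tfrac n2-1\big)k\Big].
$$
On this set we have, almost everywhere,
$$
0\le f/\rho\le\alpha\le\beta\le nK\rho^{-n/2},\qquad|\nabla\rho|\le1,\qquad0\le2\rho\,\partial_s\rho\le1.\tag{4}
$$
Test the heat equation (F2) with $\psi=\eta f$. For a.e. $s$,
$$
\frac d{ds}\int f^2\,d\mu=\int_{\{v>k\}}\Big[-\langle\nabla f+\alpha\nabla\rho,\ \nabla f-\beta\nabla\rho\rangle+2f\beta\,\partial_s\rho\Big]d\mu .
$$
By (4) and Young's inequality, the integrand is at most
$$
-|\nabla f|^2+(\beta-\alpha)|\nabla f|+\alpha\beta+\beta^2
\le-\tfrac12|\nabla f|^2+\tfrac12(\alpha^2+\beta^2)+\beta^2
\le-\tfrac12|\nabla f|^2+2n^2K^2\rho^{-n}.
$$
Integrating in time from $0$ gives, with $E=2n^2K^2a(k)$,
$$
\sup_{0<s<T}\int f^2\,d\mu\le E,\qquad\iint_Q|\nabla f|^2\,d\mu\,ds\le2E.\tag{5}
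$$

*Step 2: the Sobolev inequality.* We have $f^q=\rho^{-n}(v-k)_+^q$. Apply (3) at each time, and then (5):
$$
\int_Q(v-k)_+^q\,d\nu=\iint_Qf^q\,d\mu\,ds\le S\cdot2E\cdot E^{2/d}=2SE^{q/2}.
$$
Since $1/q=1/2-1/n$, Hölder's inequality yields
$$
m(k)\le(2S)^{1/q}E^{1/2}a(k)^{1-1/q}=AK\,a(k)^{1+1/n},\qquad A=\sqrt2\,n\,(2S)^{1/q}.\tag{6}
$$

*Step 3: integration in $k$.* The function $m$ is absolutely continuous, it is positive on $[0,K)$, and $m'=-a$ a.e. So (6) says that
$$
-\frac d{dk}\,m^{1/(n+1)}\ge\frac{(AK)^{-n/(n+1)}}{n+1}\qquad\text{a.e. on }(0,K).
$$
Integration over $(0,K)$ gives $(n+1)\,m(0)^{1/(n+1)}\ge K(AK)^{-n/(n+1)}$. That is,
$$
K\le(n+1)^{n+1}A^n\,m(0)=c_d\,S^{d/2}\,m(0).\qquad∎
$$

*Proof of Theorem 1.* The inequality $r_S\ge r_E(\cdot,b)$ is Lemma 4. For the kernel bound we may assume $r_S(x)>0$. Take $0<\tau<\min\{t,r_S(x)^2\}$ and an $S$-ball $B_r(x)$ with $r>\sqrt\tau$. Put $U=B_{r-\sqrt\tau}(x)$.

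Given $0\le\varphi\in L^1\cap L^\infty$, apply Lemma 5 with $T=\tau$ and $u_0=P_{t-\tau}\varphi$. We have $\iint_Qu\le\tau\|\varphi\|_1$, and $\rho=\sqrt s$ on $(0,\tau)\times U$. Since $u$ is continuous in $L^2$, we may let $s\uparrow\tau$ and obtain
$$
P_t\varphi\le c_d\,S^{d/2}\,\tau^{-d/2}\|\varphi\|_1\qquad\text{a.e. on }U.
$$
Thus $p(t,\cdot,\cdot)\le c_dS^{d/2}\tau^{-d/2}$ almost everywhere on $U\times M$, and hence everywhere on $U\times M$ by continuity. Evaluate at $(x,y)$ and let $\tau\uparrow\min\{t,r_S(x)^2\}$. ∎

## 3. Proof of Corollary 2

If $B_r(x)$ is an $S$-ball and $z\in B_r(x)$, then $B_{r-\operatorname{dist}(x,z)}(z)$ is also an $S$-ball. Hence $r_S(z)\ge r_S(x)-\operatorname{dist}(x,z)$ for all $x,z$, so $\min\{r_S,1\}$ is $1$-Lipschitz.

(a) The first assertion now follows from Theorem 1. If charts satisfying (1) with a common $b$ cover $M$, then Lemma 4 gives $r_S>0$ everywhere for $S=16b^{d+2}$.

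In the two cases where $C=C(d)$ is claimed, we can take $b=2$. If $d=1$, use arc length as the coordinate. If $g$ is continuous in a chart around $x$, make a linear change of coordinates so that $g(x)=I$. For a boundary chart, follow it by an orthogonal map that restores the standard half-space. Then (1) holds with $b=2$ near $x$.

(b) Define
$$
R(x)=\sup_{S\ge1}S^{-1/2}\min\{r_S(x),1\}.
$$
This function is at most $1$, and it is $1$-Lipschitz as a supremum of $1$-Lipschitz functions. It is positive by Lemma 4, since every point has a chart satisfying (1) for some $b$. For $r\ge0$ we have $\min\{t,r^2\}\ge\min\{t,1\}\min\{r,1\}^2$. Theorem 1 therefore gives
$$
p(t,x,y)\le c_d\big(S^{-1/2}\min\{r_S(x),1\}\big)^{-d}\min\{t,1\}^{-d/2}.
$$
Take the infimum over $S\ge1$. ∎

## 4. Proof of Proposition 3

This section is not needed for the upper bounds.

(a) We combine the standard semigroup argument of [CKS] with the truncation method of [BCLS]. Given $x$, choose a relatively compact ball $B$ centred at $x$ and so small that
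$$
(2C\mu(B))^{2/d}\le\inf_BR^2 .
$$
Let $0\ne h\in W^{1,2}(M)$ have compact support in $B$. Put $V=\mu\{h\ne0\}$ and $t=(2CV)^{2/d}$, so that $t\le R^2$ on $B$. The spectral theorem, (2) and the Cauchy–Schwarz inequality give
$$
\|h\|_2^2\le\tfrac t2\|\nabla h\|_2^2+\langle P_th,h\rangle
\le\tfrac t2\|\nabla h\|_2^2+Ct^{-d/2}\|h\|_1^2
\le\tfrac t2\|\nabla h\|_2^2+\tfrac12\|h\|_2^2 .
$$
Hence $\|h\|_2^2\le(2CV)^{2/d}\|\nabla h\|_2^2$, which also holds for $h=0$.

Now let $f$ be as in (3). For $\lambda>0$ take $h=\min\{(|f|-\lambda)_+,\lambda\}$. Then $V\le\lambda^{-2}\|f\|_2^2$ and $\|h\|_2^2\ge\lambda^2\mu\{|f|>2\lambda\}$, so
$$
\lambda^q\,\mu\{|f|>2\lambda\}\le(2C)^{2/d}\|f\|_2^{4/d}\int_{\{\lambda<|f|<2\lambda\}}|\nabla f|^2\,d\mu .
$$
Integrating against $d\lambda/\lambda$ over $(0,\infty)$ gives
$$
\frac1{q2^q}\int|f|^q\,d\mu\le(\log2)\,(2C)^{2/d}\|f\|_2^{4/d}\int|\nabla f|^2\,d\mu .
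$$
Thus $B$ is an $S$-ball for $S=q2^q(2C)^{2/d}$.

(b) We insert sharper and sharper cones into $\mathbb R^d$. For $j\ge1$ let $x_j=(3j,0,\dots,0)$. On the Euclidean unit ball about $x_j$, in polar coordinates $(\sigma,\theta)$, set
$$
g=d\sigma^2+j^{-2}\sigma^2\,d\theta^2,
$$
where $d\theta^2$ is the round metric on the unit sphere. Elsewhere let $g$ be Euclidean. The metric is Borel, and $j^{-2}I\le g\le I$ a.e. on the $j$th ball. A bounded set meets only finitely many of these balls, so a locally finite atlas of bounded identity charts makes $(\mathbb R^d,g)$ an LR manifold.

Suppose that $r_S(x_j)>0$. Then (3) applies to $f=(\varepsilon-\sigma)_+$ for small $\varepsilon$. As $f$ is radial, $|\nabla f|$ has its Euclidean value, while $\mu$ is $j^{1-d}$ times Lebesgue measure. Each of the three integrals in (3) is therefore $j^{1-d}$ times its Euclidean value, and
$$
S\ge\kappa_d\,j^{2(d-1)/d}.
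$$
Here $\kappa_d>0$ is the Euclidean value of $\|f\|_q^q/(\|\nabla f\|_2^2\|f\|_2^{4/d})$, which is independent of $\varepsilon$ by scaling. Since $d\ge2$, no single $S$ works for all $j$. Part (a) now proves the claim. ∎

**Remark.** Inserting just the $j$th cone into a flat torus shows in the same way that $C$ cannot depend only on $d$, even for compact LR manifolds.

The faulty step in [BR] is Lemma 3.10(i), which asserts that $r_E(x,b)>0$ for all $x$ and all $b>1$. Its proof rescales the eigenvalues of the metric, and for a discontinuous metric this need not come from a change of chart. In our example, Lemma 4 shows that for each fixed $b$ we have $r_E(x_j,b)=0$ for all large $j$.
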